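# Absence of pair delocalization at the Fermi energy of an interacting disordered chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work with a frozen Fermi sea indicates that a repulsive interaction does not delocalize a pair of quasiparticles at the Fermi energy of the one-dimensional Anderson insulator. We prove an exact version of this statement for the full many-body problem. For spinless fermions with nearest-neighbor repulsion, the imaginary-time pair propagator is bounded by the determinant of exact one-particle propagators. This holds for every disorder realization, interaction strength, filling and temperature. The pair localization length at the Fermi energy is therefore at most half the one-particle localization length of the interacting system. Moreover, the largest amplitude for transmitting $k$ particles through the chain in its ground state is exactly the $k$th power of that for one particle.

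---

Independent electrons in a one-dimensional random potential are localized for any strength of the disorder [1]. Much less is known with certainty when they interact at finite density. Renormalization-group arguments predict that the ground state of repulsive spinless fermions remains localized [2], and numerical work supports this [3]. Even in an insulator, however, it is not evident that single quasiparticles are the excitations with the longest range.

This question was raised by the work of Dorokhov [4] and Shepelyansky [5]. They found that two interacting particles can travel together much farther than the localization length $\xi_1$ of a free particle. Imry [6] extended the argument to quasiparticles above a Fermi sea. Von Oppen and Wettig [7] then computed the localization length $\xi_q$ of a quasiparticle pair in the Cooper approximation, in which the sea only blocks occupied orbitals. For chains of 500 sites they found no enhancement at the Fermi energy, and a recovery of the effect at excitation energies of the order of the bandwidth. They expected the first finding to persist beyond their approximation. In this paper we prove that it does, with all many-body processes included in both the pair and the one-particle propagator.

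We first recall what has been established since. For two particles in an empty chain, numerical work has reached enhancement factors of about 15 [8]. At finite density, the calculations were extended to higher dimensions and to attractive interactions, again with a frozen sea [9,10]. Rigorous decay estimates exist for a fixed number of particles [11], for multi-point functions of free fermions [12], and for fixed energy intervals of the random XXZ chain in its Ising phase [13]. They also exist for the ground state of weakly interacting fermions in a strong quasiperiodic potential [14]. We know of no exact comparison between pair and one-particle propagation in an interacting disordered chain at finite density.

Our approach uses two independent copies of the same sample. If both particles of a pair are added to one copy, their amplitude is the exact pair propagator. If one is added to each copy, both are fully dressed by the interaction but do not feel each other. We construct a basis in which these two amplitudes are, respectively, the difference and the sum of the same nonnegative quantities. Forming sums and differences of two copies is the method of Ginibre and Lebowitz for classical ferromagnets [15,16], and our inequality is a fermionic counterpart of the Lebowitz inequality. We also use the familiar absence of exchange signs in an open chain [17].

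We consider the model of Ref. [7] on an open chain of $L$ sites,

$$
H=-\sum_n\left(a_n^\dagger a_{n+1}+a_{n+1}^\dagger a_n\right)+\sum_n v_n\rho_n+u\sum_n\rho_n\rho_{n+1},\qquad u\ge0 . \tag{1}
$$

Here $\rho_n=a_n^\dagger a_n$, and the $v_n$ are independent and uniform in $[-W/2,W/2]$. The hopping sets the unit of energy. Its sign can be reversed by $a_n\to(-1)^na_n$, which leaves the pair propagator unchanged.

Let $K$ be $H-E_F\hat N$, shifted so that its lowest eigenvalue is zero, and write $X(\tau)=e^{\tau K}Xe^{-\tau K}$. Brackets denote the average with weight $e^{-\beta K}$, and $T$ denotes time ordering. With the pair operator $P_n=a_{n+1}a_n$, we define for $0<|\tau|<\beta$

$$
g(n,m;\tau)=\langle T a_n(\tau)a_m^\dagger\rangle,\qquad f(n,m;\tau)=\langle T P_n(\tau)P_m^\dagger\rangle . \tag{2}
$$

Two independent, fully dressed particles have the propagator

$$
f_0(n,m;\tau)=g(n,m;\tau)\,g(n+1,m+1;\tau)-g(n,m+1;\tau)\,g(n+1,m;\tau). \tag{3}
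$$

Our central result is that for every potential, all $u\ge0$, $E_F$ and $\beta\le\infty$, and all $n$, $m$ and $\tau$,

$$
0\le f(n,m;\tau)\le f_0(n,m;\tau). \tag{4}
$$

For $u=0$ the upper bound is an equality, by Wick's theorem.

We now prove Eq. (4). We use the basis $a_{n_1}^\dagger\cdots a_{n_N}^\dagger|{\rm vac}\rangle$ with $n_1<\dots<n_N$, and call an operator or vector *nonnegative* if all its entries are nonnegative. The operators $a_n^\dagger a_{n\pm1}$, $P_n$ and $P_n^\dagger$ are nonnegative, because the fermionic signs of neighboring sites cancel. In particular, $-K$ is nonnegative after adding a constant, so that $e^{-\tau K}$ is nonnegative for $\tau\ge0$. This gives $f\ge0$.

For the upper bound, let $b_n$ be a second set of fermions, anticommuting with the $a_n$, and let $K_2=K(a)+K(b)$. Thermal averages with respect to $K_2$ are denoted by $\langle\!\langle\cdots\rangle\!\rangle$. They factorize between the copies, and each copy conserves its particle number. The operator

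$$
M_n=a_{n+1}b_n+b_{n+1}a_n \tag{5}
$$

removes one particle from each copy. The product $M_n(\tau)M_m^\dagger$ has four terms. Two of them average to the first term of Eq. (3), and the other two to the second term, including its sign. Thus, with superscripts indicating the species,

$$
\begin{aligned}
2f&=\langle\!\langle T(P_n^a+P_n^b)(\tau)\,(P_m^a+P_m^b)^\dagger\rangle\!\rangle,\\
2f_0&=\langle\!\langle T M_n(\tau)M_m^\dagger\rangle\!\rangle .
\end{aligned} \tag{6}
$$

Next we make the canonical transformation

$$
c_n=\frac{a_n+b_n}{\sqrt2},\qquad d_n=i\,\frac{a_n-b_n}{\sqrt2}. \tag{7}
$$

Multiplying out $P_n^c=c_{n+1}c_n$ and $P_n^d=d_{n+1}d_n$, one finds

$$
P_n^a+P_n^b=P_n^c-P_n^d,\qquad M_n=P_n^c+P_n^d . \tag{8}
$$

For the doubled system we use the occupation basis of $c$ and $d$. All $c^\dagger$ stand to the left of all $d^\dagger$, and each group is ordered by site. The hopping and pair operators of either species are then nonnegative.

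The quadratic part of $K_2$ keeps its form under Eq. (7). The interaction on a bond is $\frac u2(\nu_n\nu_{n+1}+S_nS_{n+1})$, where

$$
\nu_n=\rho_n^a+\rho_n^b=\rho_n^c+\rho_n^d,\qquad S_n=\rho_n^a-\rho_n^b=i\,(d_n^\dagger c_n-c_n^\dagger d_n). \tag{9}
$$

The term $\nu_n\nu_{n+1}$ is diagonal. In the other term we use

$$
d_n^\dagger c_nd_{n+1}^\dagger c_{n+1}=P_n^{d\dagger}P_n^c,\qquad
d_n^\dagger c_nc_{n+1}^\dagger d_{n+1}=-(c_{n+1}^\dagger c_n)(d_n^\dagger d_{n+1}),
$$

and the same identities with $c$ and $d$ interchanged. This yields

$$
-S_nS_{n+1}=P_n^{d\dagger}P_n^c+P_n^{c\dagger}P_n^d+(c_{n+1}^\dagger c_n)(d_n^\dagger d_{n+1})+(c_n^\dagger c_{n+1})(d_{n+1}^\dagger d_n). \tag{10}
$$

Every term on the right is nonnegative. For $u\ge0$, all off-diagonal entries of $-K_2$ are therefore nonnegative, and so is $e^{-\tau K_2}$ for $\tau\ge0$. Equations (6) and (8) now give

$$
f_0-f=\langle\!\langle TP_n^c(\tau)P_m^{d\dagger}\rangle\!\rangle+\langle\!\langle TP_n^d(\tau)P_m^{c\dagger}\rangle\!\rangle\ge0, \tag{11}
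$$

since each average is the trace of a product of nonnegative matrices, divided by the partition function. The case $\beta=\infty$ follows by taking the limit. This proves Eq. (4). The proof is unchanged if the hopping and the repulsion vary from bond to bond.

We turn to the consequences at zero temperature. In each sector of fixed particle number, $e^{-\tau K}$ has strictly positive entries for $\tau>0$. By the Perron–Frobenius theorem, the sector has a unique ground state with strictly positive entries. We call its energy $E_N$. Under a uniform shift of the $v_n$, the lowest levels of $K$ in two different sectors cross only once. Hence $K$ has a unique ground state $|0\rangle$ with probability one.

The exact counterpart of the pair Green function computed in Ref. [7] is

$$
F^{\rm pp}(n,m;E)=\langle0|P_n\frac1{E-2E_F-K}P_m^\dagger|0\rangle=-\int_0^\infty d\tau\,e^{(E-2E_F)\tau}f(n,m;\tau), \tag{12}
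$$

where the integral form holds for ${\rm Re}\,E\le2E_F$. Let $|i\rangle$ run over real eigenstates of $H$ with one particle more than $|0\rangle$, and let $\epsilon_i$ be their energies relative to $|0\rangle$. Put $\phi_i(n)=\langle0|a_n|i\rangle$ and $B_{ij}(n)=\phi_i(n)\phi_j(n+1)-\phi_i(n+1)\phi_j(n)$. Inserting these states into Eq. (3) and integrating Eq. (4), we obtain for real $E\le2E_F$

$$
0\le-F^{\rm pp}(n,m;E)\le\sum_{i<j}\frac{B_{ij}(n)B_{ij}(m)}{\epsilon_i+\epsilon_j-E}. \tag{13}
$$

Up to its sign, the right-hand side is the non-interacting pair propagator of Ref. [7], with orbitals and levels replaced by the exact quasiparticle amplitudes and energies. The sum of all vertex corrections, including those with particle-hole pairs, can only reduce each matrix element.

To translate this into localization lengths, we need the exact one-particle Green function,

$$
G(n,m;E_F+i\omega)=-\int_{-\infty}^\infty d\tau\,e^{i\omega\tau}g(n,m;\tau).
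$$

We measure its size between two bonds by

$$
\Gamma(n,m)^2=\sum_{i,j=0}^1\int\frac{d\omega}{2\pi}\,|G(n+i,m+j;E_F+i\omega)|^2 . \tag{14}
$$

A $2\times2$ determinant is at most half the sum of the squares of its entries. Equation (4) and Parseval's identity therefore give, in every sample,

$$
|F^{\rm pp}(n,m;E)|\le\int_{-\infty}^\infty d\tau\,f(n,m;\tau)\le\tfrac12\Gamma(n,m)^2,\qquad{\rm Re}\,E\le2E_F . \tag{15}
$$

The hole-hole Green function at $2E_F$ is the integral of $f$ over negative $\tau$, so it obeys the same bound. With a bar for the disorder average, we define

$$
\frac1{\xi_q(E)}=\liminf_{|n-m|\to\infty}\frac{-\overline{\ln|F^{\rm pp}(n,m;E)|}}{|n-m|},\qquad
\frac1\xi=\liminf_{|n-m|\to\infty}\frac{-\overline{\ln\Gamma(n,m)}}{|n-m|}. \tag{16}
$$

Both limits are taken along the same, otherwise arbitrary, sequence of chains and sites. In particular, $n$ and $m$ may lie deep in the bulk, since Eq. (15) contains no $L$-dependent constant. We conclude that

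$$
\xi_q(2E_F)\le\frac\xi2\qquad\text{for all } u\ge0,\ W\text{ and }E_F . \tag{17}
$$

A weaker bound holds at excitation energy $\epsilon>0$ with resolution $\eta>0$. As a function of $w$, $F^{\rm pp}(n,m;2E_F+w)$ is analytic and bounded by $1/\eta_0$ in the quadrant ${\rm Re}\,w\ge0$, ${\rm Im}\,w\ge\eta_0>0$. On the vertical side it is bounded by $\Gamma^2/2$. Seen from $w=\epsilon+i\eta$, that side has harmonic measure $\theta=\frac2\pi\arctan[(\eta-\eta_0)/\epsilon]$. Since $\ln|F^{\rm pp}|$ is subharmonic, we have $|F^{\rm pp}|\le(\Gamma^2/2)^\theta\eta_0^{\theta-1}$ at this point. Taking $|n-m|\to\infty$ and then $\eta_0\to0$ gives

$$
\xi_q(2E_F+\epsilon+i\eta)\le\frac{\pi\,\xi}{4\arctan(\eta/\epsilon)} . \tag{18}
$$

For example, $\xi_q\le\xi$ whenever $\eta\ge\epsilon$, however small $\eta$ is.

The length $\xi$ involves $G$ on the whole line $E_F+i\omega$. For transmission from one end of the chain to the other, we can instead compare with $G$ at the Fermi energy itself. Let $L\ge3$, let $|0\rangle$ contain $N$ particles, and abbreviate $g(\tau)=(-1)^Ng(L,1;\tau)$ and $f(\tau)=f(L-1,1;\tau)$. We first show that

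$$
0\le f(\tau)\le g'(\tau)^2-g(\tau)g''(\tau),\qquad\tau\ne0 . \tag{19}
$$

Let a dot denote the commutator with $K_2$, so that $\dot a_1=[K_2,a_1]=a_2-(v_1-E_F+u\rho_2^a)a_1$, and similarly at site $L$. In Eq. (5) we replace the operators on the inner site of each end bond by dotted operators on the end site:

$$
\tilde M_1=\dot a_1b_1+\dot b_1a_1,\qquad\tilde M_{L-1}=a_L\dot b_L+b_L\dot a_L .
$$

The potential drops out because $a$ and $b$ anticommute. What remains is $\tilde M_1=M_1-uS_2a_1b_1$ and $\tilde M_{L-1}=M_{L-1}+uS_{L-1}a_Lb_L$. With $a_nb_n=ic_nd_n$ and Eq. (9), these become

$$
\begin{aligned}
\tilde M_1&=M_1+u\left(d_2^\dagger d_1P_1^c+c_2^\dagger c_1P_1^d\right),\\
\tilde M_{L-1}&=M_{L-1}+u\left(d_{L-1}^\dagger d_LP_{L-1}^c+c_{L-1}^\dagger c_LP_{L-1}^d\right).
\end{aligned} \tag{20}
$$

All terms are nonnegative, so that

$$
\langle\!\langle T\tilde M_{L-1}(\tau)\tilde M_1^\dagger\rangle\!\rangle\ge2f_0(L-1,1;\tau)\ge2f(\tau).
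$$

The left-hand side factorizes as in Eq. (6), and each dot produces one derivative with respect to $\tau$. It thus equals $2(g'^2-gg'')$, which proves Eq. (19).

Suppose that $0<N<L$. The operators $a_1$ and $(-1)^{\hat N}a_L$ are nonnegative and $|0\rangle$ is strictly positive, so $g(\tau)>0$ for all real $\tau$. Both $g$ and $g'$ are continuous at $\tau=0$, because $a_L$ and $\dot a_L$ anticommute with $a_1^\dagger$. Equation (19) then shows that $\ln g$ is concave on the whole real line.

For $\tau\to\pm\infty$, $g$ is dominated by the ground state with $N\pm1$ particles, whose coefficient is nonzero by strict positivity. Hence $(\ln g)'$ decreases from $\Delta_-$ to $-\Delta_+$, where $\Delta_\pm=E_{N\pm1}-E_N\mp E_F>0$. Put $\Delta=\Delta_++\Delta_-$ and $g_*=\max_\tau g(\tau)$. Since $f\le-g_*^2(\ln g)''$, and since the slopes limit how fast $g$ can fall from its maximum,

$$
\int f\,d\tau\le\Delta g_*^2,\qquad
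|G(L,1;E_F)|=\int g\,d\tau\ge g_*\left(\frac1{\Delta_+}+\frac1{\Delta_-}\right)\ge\frac{4g_*}\Delta . \tag{21}
$$

To bound $\Delta$, we use $a_n^\dagger|0\rangle$ and $a_n|0\rangle$ as trial states and sum over $n$. The one-body part of $H$ has norm at most $2+W/2$, so that

$$
\begin{aligned}
(L-N)(E_{N+1}-E_N)&\le\sum_n\langle a_n[H,a_n^\dagger]\rangle\le(L-N)(2+W/2+2u),\\
N(E_{N-1}-E_N)&\le\sum_n\langle a_n^\dagger[H,a_n]\rangle\le N(2+W/2).
\end{aligned}
$$

Thus $\Delta\le4+W+2u$, and Eq. (21) gives

$$
|F^{\rm pp}(L-1,1;2E_F)|\le\frac{(4+W+2u)^3}{16}\,|G(L,1;E_F)|^2 . \tag{22}
$$

Empty and full chains require only different constants. There $G(L,1;z)$ is, up to a sign, the inverse characteristic polynomial of a one-body matrix. Its eigenvalues lie within $\Lambda=2+W/2+2u+|E_F|$ of $E_F$, so that

$$
|G(L,1;E_F+i\omega)|\le|G(L,1;E_F)|\,(1+\omega^2/\Lambda^2)^{-3/2}.
$$

Fourier inversion gives $g_*\le\Lambda|G(L,1;E_F)|/\pi$. Equation (19) and Parseval's identity give $\int f\le2\int g'^2\le\Lambda^3|G(L,1;E_F)|^2/8$.

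Now define the transmission length by

$$
\frac1{\xi_T}=\liminf_{L\to\infty}\frac{-\overline{\ln|G(L,1;E_F)|}}L . \tag{23}
$$

For $u=0$ this is the standard expression for $\xi_1(E_F)$ [18]. By Eq. (22), the end-to-end pair localization length at $2E_F$ is at most $\xi_T/2$.

One may equally define $\xi_T$ through $g_*$. Indeed, let $\delta$ be the distance from $E_F$ to the nearest of the $L$ addition energies $E_j-E_{j-1}$. Then $g(\tau)\le\min(g_*,e^{-\delta|\tau|})$, and so

$$
|G(L,1;E_F)|\le\frac{2g_*}{\delta}\,(1-\ln g_*).
$$

Shifting all $v_n$ by $2x$ shifts each addition energy by $2x$ and changes the probability of any event by at most $2xL/W$. Hence ${\rm Prob}(\delta<x)\le2xL^2/W$, and $\overline{\ln(1/\delta)}\le O(\ln L)$. Together with the upper bounds on $g_*$ above, this shows that $g_*$ and $|G(L,1;E_F)|$ have the same decay rate.

If the particles may enter and leave the chain at independent times, we obtain an equality, and it holds for any number of particles. For distinct times with $\tau_1<\dots<\tau_k$ and $\tau_1'<\dots<\tau_k'$, let

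$$
G_k=\langle0|T\,a_L(\tau_1)\cdots a_L(\tau_k)\,a_1^\dagger(\tau_k')\cdots a_1^\dagger(\tau_1')|0\rangle .
$$

We claim that

$$
|G_k|\le\prod_{i=1}^kg(\tau_i-\tau_i'),\qquad\sup_{\rm times}|G_k|=g_*^k . \tag{24}
$$

The optimal $k$-particle amplitude therefore has decay length exactly $\xi_T/k$, for every $u\ge0$.

For the proof we distribute the $2k$ operators over the two copies and show that the alternating distribution has the largest amplitude. The same pattern is known from inequalities between minors of totally nonnegative matrices [19]. Write $x^+=a$ and $x^-=b$. Let $C_n$ and $D_n$ be the matrices obtained from $c_n$ and $d_n$ by taking the moduli of all entries. On states with total parity $p=(-1)^{N_c+N_d}$, our ordering of the basis gives

$$
\sqrt2\,x_1^{\sigma\dagger}=C_1^\dagger+i\sigma pD_1^\dagger(-1)^{N_d},\qquad
-p\sqrt2\,x_L^\sigma=C_L(-1)^{N_d}-i\sigma D_L . \tag{25}
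$$

The moduli of the entries do not depend on $\sigma$. When expanded over intermediate basis states, all distributions thus consist of the same terms up to phases. It suffices to find a distribution in which all phases agree.

Consider a vector $\Psi=\Phi_e+\zeta\Phi_o$ with $\zeta=\pm i$, where $\Phi_e$ and $\Phi_o$ are nonnegative and have even and odd $N_d$, respectively. By Eq. (10), $K_2$ conserves the parity of $N_d$, so $e^{-\tau K_2}$ preserves this form. Equation (25) gives

$$
\begin{aligned}
\sqrt2\,x_1^{\sigma\dagger}\Psi&=(C_1^\dagger\Phi_e+D_1^\dagger\Phi_o)+\zeta\,(C_1^\dagger\Phi_o+D_1^\dagger\Phi_e)&&\text{if }\zeta=i\sigma p,\\
-p\sqrt2\,x_L^\sigma\Psi&=(C_L\Phi_e+D_L\Phi_o)-\zeta\,(C_L\Phi_o+D_L\Phi_e)&&\text{if }\zeta=i\sigma .
\end{aligned} \tag{26}
$$

No cancellation occurs in either step. The ground state of $K_2$ is unique. It therefore has a definite parity of $N_d$ and is nonnegative up to a phase, so we may start from $p=1$ and $\zeta=i$. After $j$ insertions and $l$ removals, $p=(-1)^{j+l}$ and $\zeta=i(-1)^l$. The conditions in Eq. (26) then read $\sigma=(-1)^j$ for the next insertion and $\sigma=(-1)^l$ for the next removal. The final overlap with the ground state selects one parity and involves no cancellation either.

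The largest amplitude is thus obtained by giving the odd-numbered times to copy $a$ and the even-numbered times to copy $b$. Comparing this with the distribution that gives all times to $a$, we find

$$
|G_k|\le|G_{\lceil k/2\rceil}(\text{odd times})|\;|G_{\lfloor k/2\rfloor}(\text{even times})| .
$$

Induction on $k$ gives the inequality in Eq. (24). To reach the supremum, let each $\tau_i-\tau_i'$ approach the position of the maximum of $g$, and let $\tau_{i+1}'-\tau_i'\to\infty$. The evolution between successive transmissions then tends to $|0\rangle\langle0|$, and $|G_k|\to g_*^k$.

We should state what these results leave open. The lengths $\xi$ and $\xi_T$ belong to the interacting system. We have not bounded them in terms of the non-interacting $\xi_1$, nor shown that they are finite or equal to each other. Our inequalities hold regardless of these questions, and they show that any long-range pair propagation at the Fermi energy is accompanied by one-particle propagation of at least twice the range. Further, Eq. (18) gives no information as $\eta\to0$ at fixed $\epsilon>0$. It is therefore compatible with the recovery of the effect at high excitation energy reported in Ref. [7]. Finally, the proof relies on the chain geometry and on nearest-neighbor repulsion between spinless particles. It does not address the pair mobility edge proposed for three dimensions [6,9].

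We close with the physical meaning of the results. The suppression of pair delocalization at the Fermi energy is an exact property of the model (1). It requires neither low density nor weak coupling, and it survives the rearrangement of the Fermi sea. By Eq. (24), larger groups of particles gain no advantage in ground-state transmission either. Equation (4) also applies at nonzero temperature, where it bounds the static pair susceptibility:

$$
0\le\int_0^\beta d\tau\,f(n,m;\tau)\le\frac12\sum_{i,j=0}^1\int_0^\beta d\tau\,g(n+i,m+j;\tau)^2 . \tag{27}
$$

Even at temperatures comparable to the bandwidth, equilibrium pair correlations therefore have at most half the range of the one-particle propagator.

---

[1] P. A. Lee and T. V. Ramakrishnan, Rev. Mod. Phys. **57**, 287 (1985).

[2] T. Giamarchi and H. J. Schulz, Phys. Rev. B **37**, 325 (1988).

[3] P. Schmitteckert, T. Schulze, C. Schuster, P. Schwab, and U. Eckern, Phys. Rev. Lett. **80**, 560 (1998).

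[4] O. N. Dorokhov, Sov. Phys. JETP **71**, 360 (1990).

[5] D. L. Shepelyansky, Phys. Rev. Lett. **73**, 2607 (1994).

[6] Y. Imry, Europhys. Lett. **30**, 405 (1995).

[7] F. von Oppen and T. Wettig, Europhys. Lett. **32**, 741 (1995); cond-mat/9511038.

[8] D. Thongjaomayum, A. Andreanov, T. Engl, and S. Flach, arXiv:1908.06643.

[9] Ph. Jacquod and D. L. Shepelyansky, Phys. Rev. Lett. **78**, 4986 (1997).

[10] J. Lages and D. L. Shepelyansky, Phys. Rev. B **62**, 8665 (2000).

[11] M. Aizenman and S. Warzel, Commun. Math. Phys. **290**, 903 (2009).

[12] R. Sims and S. Warzel, arXiv:1509.00450.

[13] A. Elgart and A. Klein, arXiv:2602.01441.

[14] V. Mastropietro, arXiv:1604.08264.

[15] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[16] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974).

[17] E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).

[18] D. J. Thouless, J. Phys. C **5**, 77 (1972).

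[19] M. Skandera, J. Algebraic Combin. **20**, 195 (2004).
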